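\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathrm D}
\newcommand{\Dr}{\mathrm D^{\mathrm{ren}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Hecke}{\mathcal H^\bullet}
\newcommand{\Einfty}{\mathbb E_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cond}{\mathrm{Cond}(\mathsf{Ani})}
\newcommand{\isoto}{\xrightarrow{\sim}}
\newcommand{\isofrom}{\xleftarrow{\sim}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inv}{Inv}
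\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cd}{cd}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Six Functors and Hecke Duality]{Six Functors and Hecke Duality for All Locally Profinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heyer and Mann used a 6-functor formalism on classifying stacks to construct an anti-involution on the derived Hecke algebra of a compact open subgroup of finite cohomological dimension. We remove this hypothesis from both the anti-involution and the formalism. Firstly, we construct a homotopy coherent anti-involution for every compact open subgroup of every locally profinite group, over every $\Einfty$-ring. Secondly, over every commutative ring we construct a 6-functor formalism with the usual left-bounded categories in which the classifying stacks of all locally profinite groups have $!$-functors. This covers mod $p$ representations of reductive groups over $\FF_p((t))$. Finally, we prove that the unbounded categories must be changed for this to hold, and that no such formalism exists over the sphere spectrum.
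\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Much of the smooth representation theory of a locally profinite group $G$ has a geometric description. Representations over a ring $\Lambda$ are sheaves on the classifying stack $*/G$, restriction and inflation are pullbacks, and smooth induction and group cohomology are pushforwards. Heyer and Mann \cite{HM} embed this dictionary in a 6-functor formalism $\D(-,\Lambda)$ on condensed anima. They identify the suave objects on $*/G$ with the admissible representations and the prim objects with the compact ones. From prim duality they obtain an anti-involution on derived Hecke algebras.

These results share a hypothesis. The $!$-functors on $*/G$ are constructed when $G$ has \emph{locally finite $\Lambda$-cohomological dimension}, i.e.\ when $\cd_\Lambda K<\infty$ for some compact open subgroup $K$, and the Hecke algebra has to be formed with respect to such a $K$. For $\Lambda=\FF_p$ and $n\ge2$ this rules out every compact open subgroup of $\GL_n(\FF_p((t)))$, and it rules out $\GL_n(\ZZ_p)$ when $p\le n+1$. This paper has three aims:
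\begin{enumerate}[(a)]
\item We construct the anti-involution with no hypothesis on $G$, on $K$ or on the coefficients, which may be any $\Einfty$-ring.
\item Over every ring we construct a 6-functor formalism in which all classifying stacks of locally profinite groups have $!$-functors. Its categories differ from those of \cite{HM} only in the complexes that are unbounded on the left.
\item We show that this difference cannot be avoided, and that (b) has no analog over the sphere.
\end{enumerate}
After some geometric preparation in \S\ref{sec:stacks}, these are carried out in \S\ref{sec:inv}, \S\ref{sec:ren} and \S\ref{sec:obs}, respectively. We now state the results.

\subsection{The anti-involution}

For an $\Einfty$-ring $\Lambda$ and a compact open subgroup $K\subseteq G$, the \emph{derived Hecke algebra} is the $\Lambda$-algebra
\[
\Hecke_K\coloneqq\RHom(\cInd_K^G\one,\cInd_K^G\one),
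\]
formed in $\D(*/G,\Lambda)$. If $\Lambda$ is a ring, this is the usual derived endomorphism algebra of the smooth representation $\Lambda[G/K]$. Ollivier and Schneider \cite[\S6]{OS} found an anti-involution on its cohomology for the pro-$p$ Iwahori subgroup. Schneider and Sorensen \cite{SS} traced it to the symmetry of the tensor product, and Kozio\l, Ollivier and Stockton \cite[\S2]{KOS} define it on cohomology for arbitrary pairs $(G,K)$. The lift from cohomology to $\Hecke_K$ is \cite[Theorem~1.4.4, Proposition~5.5.4]{HM}, where $\Lambda$ is a ring and $\cd_\Lambda K<\infty$.

\begin{theorem}\label{intro:inv}
Let $\Lambda$ be an $\Einfty$-ring and $G$ a locally profinite group. Let $\cat T(G,\Lambda)\subseteq\D(*/G,\Lambda)$ be the thick subcategory generated by all $\cInd_K^GV$, where $K$ is compact open and $V\in\D(*/K,\Lambda)$ is dualizable.
\begin{enumerate}[(i)]
\item The functor $\DD=\RHom_G(-,\cat C_c(G,\Lambda))$ restricts to a self-inverse $\Lambda$-linear equivalence $\cat T(G,\Lambda)^\op\isoto\cat T(G,\Lambda)$, and $\DD(\cInd_K^GV)=\cInd_K^GV^\vee$.
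\item For every compact open $K\subseteq G$ it induces an anti-involution
\[
\Inv\colon(\Hecke_K)^\op\isoto\Hecke_K,
\]
which makes $\Hecke_K$ a homotopy fixed point of the $C_2$-action $A\mapsto A^\op$.
\item If $\Lambda$ is a ring, then $\Inv$ induces the anti-involution of \cite{OS,SS,KOS} on cohomology.
\end{enumerate}
\end{theorem}
\begin{proof}
See Theorems~\ref{thm:duality} and~\ref{thm:inv} and Proposition~\ref{prop:formula}. The formula for prim duality involves $!$-pushforward only along the diagonal of $*/G$, which always exists. The difficulty is that the cohomology of $K$ commutes neither with direct sums nor with base change in general. We show that it does both on the objects that occur in the formula.
\end{proof}

The functor $\DD$ goes back to Bernstein's cohomological duality \cite{Ber}. Under the hypothesis of \cite{HM} it is prim duality, so Theorem~\ref{intro:inv} contains their result. Zhu \cite[\S3]{Zhu} studies the same duality for groups with an open subgroup of invertible pro-order.

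\subsection{The renormalized formalism}

The next result supplies the missing $!$-functors and exhibits $\DD$ as a prim duality for every group. We call a map \emph{$!$-able} for a 6-functor formalism if its $!$-functors are defined.

\begin{theorem}\label{intro:ren}
Let $\Lambda$ be a ring. There are a presentable stable 6-functor formalism $\Dr(-,\Lambda)$ on $\Cond$ and symmetric monoidal functors $\Psi\colon\Dr(X,\Lambda)\to\D(X,\Lambda)$, compatible with pullback, with the following properties.
\begin{enumerate}[(i)]
\item For every $X$ there is a t-structure on $\Dr(X,\Lambda)$ such that $\Psi$ is t-exact and induces an equivalence $\Dr(X,\Lambda)^+\isoto\D(X,\Lambda)^+$. If $X$ is a condensed set, then $\Psi$ is an equivalence.
\item Every map between stacks of the form $T/G$, where $G$ is a locally profinite group acting on a locally profinite set $T$, is $!$-able. For every profinite group $K$ the map $*/K\to*$ is proper.
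\item For every locally profinite group $G$, the objects $\cInd_K^G\one$ with $K$ compact open are compact generators of $\Dr(*/G,\Lambda)$. An object $V$ is prim if and only if it is compact. It is suave if and only if it is admissible, i.e.\ $\Gamma(*/K,V)$ is a perfect $\Lambda$-module for all compact open $K$.
\item The functor $\Psi$ embeds the prim objects on $*/G$ into $\cat T(G,\Lambda)$ and takes prim duality to $\DD$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Propositions~\ref{prop:6ffP}, \ref{prop:Psi} and~\ref{prop:shriek} and Theorem~\ref{thm:reps}. On quotients of profinite sets by profinite groups we use the $\Ind$-completion of the dualizable objects. We then glue in a topology for which $*\to*/K$ is not a cover.
\end{proof}

Replacing a derived category by such an $\Ind$-completion is a familiar device, see Krause \cite{Kr} and Frenkel--Gaitsgory \cite{FG}. For a single locally profinite group, closely related categories appear in the work of Positselski \cite{Pos} (see Example~\ref{ex:GLn}) and Zhu \cite{Zhu}. Clausen \cite{Cl2} proves a comparison similar to (i) for the category $\Ind(\mathrm{Lisse})$ of a Weil--Moore anima. What we add is that categories of this kind carry all six functors, simultaneously for all groups.

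\subsection{Obstructions}

One would prefer to have Theorem~\ref{intro:ren} for $\D(-,\Lambda)$ itself, and for all $\Einfty$-rings. Both wishes fail. The first of the next two results is the converse of \cite[Corollary~5.3.3]{HM}.

\begin{theorem}\label{intro:iff}
Let $\Lambda$ be a ring and $G$ a locally profinite group. Then $*/G\to*$ is $!$-able for $\D(-,\Lambda)$ if and only if $G$ has locally finite $\Lambda$-cohomological dimension. The same holds for every extension of $\D(-,\Lambda)$ to a presentable 6-functor formalism with more $!$-able maps.
\end{theorem}

\begin{theorem}\label{intro:forced}
Let $\D'$ be a 6-functor formalism which is continuous in the sense of Definition~\ref{def:cont}. If $*/K\to*$ is $!$-able for every profinite group $K$, then all these maps are proper. In particular the unit of $\D'(*/C_p)$ is compact, and $\D'$ cannot have $\D'(*)=\mathsf{Sp}$ and compute the stable cohomotopy of finite groups.
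\end{theorem}
\begin{proof}
Both theorems are proved in \S\ref{sec:obs.proofs}.
\end{proof}

Thus Theorem~\ref{intro:inv} reaches coefficients for which no formalism as in Theorem~\ref{intro:ren} exists. We do not determine the exact class of $\Einfty$-rings for which one does exist. For $p$-adic Lie groups, six functors with spectral coefficients are studied in \cite{Cl1}.

\subsection{Notation and conventions}\label{sec:conv}

We use the terminology of \cite{HM}. Categories are $\infty$-categories, functors are derived, and rings are ordinary commutative rings. Profinite sets and groups are smaller than a fixed uncountable strong limit cardinal. A \emph{locally profinite set} is a Hausdorff space with a basis of compact open subsets. Quotients are formed in $\Cond$. We index t-structures cohomologically, write $(-)^+$ for the left-bounded objects, and call objects of the heart \emph{static}.

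The category $\D(X,\Lambda)$ is the limit of the categories $\Mod_{\Lambda(S)}$ over all maps $S\to X$ from profinite sets, where $\Lambda(S)$ is the ring of locally constant functions \cite[\S3.5]{HM}. If $\Lambda$ is a ring, it has a left-complete t-structure for which pullbacks are t-exact, and $\D(*/G,\Lambda)$ is the left-completion of the derived category of smooth representations \cite[Proposition~5.1.12]{HM}.

We need the following facts about presentable stable 6-functor formalisms. All references in the list are to \cite{HM}.
\begin{enumerate}[(F1)]
\item The $!$-able maps are stable under composition and base change, and $g$ is $!$-able if $f$ and $fg$ are. A truncated map is \emph{\'etale} (resp.\ \emph{proper}) if it is suave (resp.\ prim) and its diagonal is \'etale (resp.\ proper) or invertible. Both properties are stable under composition and base change and local on the target, and the first is \'etale local on the source (Lemma~4.6.3).
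\item If $f$ is \'etale, then $f_!$ is left adjoint to $f^*$, and $f^*$ commutes with pushforwards. If $f$ is proper, then $f_!\cong f_*$, and $f_*$ commutes with pullbacks (Lemmas~4.5.13 and~4.6.4, Remark~4.5.15).
\item Let $X\to*$ be $!$-able and let the unit on $*$ be compact. The prim objects on $X$ form a thick subcategory of the compact objects and are preserved by \'etale $!$-pushforward. The prim dual is $\PD(V)=\pi_{2*}\iHom(\pi_1^*V,\Delta_!\one)$ (Lemmas~4.4.6, 4.4.18 and~4.5.16, Corollary~4.4.13).
\item If $(Q_a)_a$ are prim objects on $X$ and the $Q_a\boxtimes Q_b$ generate the category on $X\times X$, then $V$ is suave if and only if all $\RHom(Q_a,V)$ are dualizable (Corollary~4.4.15).
\item If $f\colon Y\to X$ is prim and pushforward along $\pi_2\colon Y\times_XY\to Y$ is conservative, then $f$ is suave if and only if $f_!\one$ is dualizable (Lemma~4.5.10).
\item A formalism which is a sheaf on a subcanonical site $\cat C$ extends to one which is a sheaf on $\Shv(\cat C)$. There, $!$-ability can be tested after pullback to the objects of $\cat C$, and on a universal $!$-cover of the source (Theorem~3.4.11). \'Etale surjections are universal $!$-covers (Lemma~4.7.1). If $*\to*\sqcup*$ is $!$-able, then $\bigsqcup_aY_a\to Y$ is $!$-able whenever all $Y_a\to Y$ are (Lemma~3.4.13).
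\end{enumerate}

\section{Quotient stacks}\label{sec:stacks}

We introduce the compact stacks on which the new formalism is first defined. We then show that they provide charts for all quotients $T/G$.

\subsection{Profinite stacks}

\begin{definition}
A map of condensed anima is \emph{profinite} (resp.\ \emph{finite \'etale}) if its pullback to every profinite set $S$ is a profinite set (resp.\ a finite covering space of $S$). We denote by $\cat P\subset\Cond$ the full subcategory of stacks $S/L$, where $L$ is a profinite group acting on a profinite set $S$.
\end{definition}

\begin{lemma}\label{lem:P}
\begin{enumerate}[(i)]
\item Being profinite or finite \'etale can be tested after pullback along a surjection.
\item The category $\cat P$ is stable under finite limits, finite disjoint unions and clopen substacks. Every map from a profinite set to an object of $\cat P$ is profinite.
\item Profinite maps are proper for $\D(-,\Lambda)$, and their pushforwards are conservative. If $\Lambda$ is a ring, these pushforwards are t-exact.
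\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $S'\to S$ be a surjection of profinite sets and $Z\to S$ a map such that $Z\times_SS'$ is profinite. Then $Z$ is a qcqs condensed set, i.e.\ a compact Hausdorff space. It is totally disconnected because $S$ and the fibers are. A map of profinite sets is a finite covering if and only if it and its diagonal are open, and these conditions descend along $S'\to S$.

By (i), $Y$ lies in $\cat P$ if and only if it has a profinite map to some $*/L$, and the diagonal of $*/L$ is profinite. Profinite maps are stable under composition, base change and diagonals, so every object of $\cat P$ has profinite diagonal. This gives the last claim of (ii), and shows that $Y\times_ZY'\to Y\times Y'\to*/(L\times L')$ is profinite for $Y,Y',Z\in\cat P$. For disjoint unions use $S/L=(S\times L')/(L\times L')$. The claim on clopen substacks is clear.

By (F1) and (F2), part (iii) reduces to maps of profinite sets. These are proper \cite[Lemma~4.8.2]{HM}, and pushforward along them is restriction of scalars.
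\end{proof}

\subsection{Charts}

Fix a locally profinite group $G$. The first lemma is standard.

\begin{lemma}\label{lem:torsor}
Every map from a profinite set $S$ to $*/G$ factors through $*$.
\end{lemma}
\begin{proof}
Let $E\to S$ be the corresponding torsor, trivial over a profinite cover $S'\to S$, and let $K\subseteq G$ be compact open. Then $E/K$ becomes $S'\times G/K$ over $S'$. A point of $E/K$ above $s\in S$ gives a locally constant map $S'_s\to G/K$. Extend it to a locally constant map on $S'$, i.e.\ to a section of $E/K$ over $S'$. The two pullbacks of this section to $S'\times_SS'$ agree on a clopen set containing the fiber over $s$. By compactness they agree over a clopen neighborhood of $s$, where the section therefore descends. Hence $E/K\to S$ has a section, so $E$ is induced from a $K$-torsor. By Lemma~\ref{lem:P} the latter is a profinite set with a free $K$-action, and it has a continuous section by \cite[Lemma~5.6.5]{RZ}.
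\end{proof}

Let $G$ act on a locally profinite set $T$. A \emph{chart} of $T/G$ is a map $T_0/K\to T/G$, where $K\subseteq G$ is a compact open subgroup and $T_0\subseteq T$ is a $K$-stable compact open subset.

\begin{lemma}\label{lem:charts}
Let $Y\to T/G$ be a map with $Y\in\cat P$.
\begin{enumerate}[(i)]
\item There is a finite decomposition $Y=\bigsqcup_aY_a$ such that each $Y_a\to T/G$ factors through a chart.
\item The pullback of a chart to $Y$ is a disjoint union of finite \'etale maps.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Y=S/L$. By Lemma~\ref{lem:torsor}, the composite $Y\to*/G$ is given by a continuous map $c\colon L\times S\to G$ with $c(l'l,s)=c(l',ls)c(l,s)$. Fix a compact open subgroup $K_0$, and let $Q$ be the discrete $G$-set of non-empty finite subsets of $G/K_0$. As $L\times S$ is compact, the formula
\[
F(s)\coloneqq\{c(l,s)^{-1}K_0\mid l\in L\}
\]
defines a locally constant map $F\colon S\to Q$. The cocycle relation gives $F(ls)=c(l,s)F(s)$, so $Y\to*/G$ lifts to $Q/G$. This stack is a disjoint union of stacks $*/K$ with $K$ compact open. After a finite decomposition of $Y$, we may therefore assume that $Y\to T/G$ lifts to some $T/K$. The quasicompact object $Y\times_{*/K}*$ then maps into a $K$-stable compact open subset of $T$, which proves (i).

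By (i) it suffices to prove (ii) when $Y=T_1/K_1$ is a chart. In that case the pullback of $T_0/K$ is $\bigsqcup_{g\in K_1\backslash G/K}(T_1\cap gT_0)/(K_1\cap gKg^{-1})$.
\end{proof}

\section{The anti-involution}\label{sec:inv}

In this section $\Lambda$ is any $\Einfty$-ring, which we drop from the notation. We first compute the dual of a compactly induced representation, and then use the symmetry of the answer to prove Theorem~\ref{intro:inv}.

\subsection{The duality functor}

Let $G$ be a locally profinite group and $K$ a compact open subgroup. Put $X=*/G$ and $U=*/K$, and consider the maps
\[
q\colon*\to U,\qquad i\colon U\to X,\qquad f\colon U\to*.
\]
The map $i$ is \'etale \cite[Remark~5.3.1]{HM}, and $\cInd_K^G$ means $i_!$. The maps $q$ and $\Delta_U$ are profinite, hence proper. The \emph{stalk} of an object on a classifying stack is its pullback to $*$. Passing to stalks is conservative.

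Let $G\times G$ act on $G$ by $(a,b)g=agb^{-1}$. Then $\Delta_X$ is the map $G/(G\times G)\to*/(G\times G)$. By Lemma~\ref{lem:torsor} its pullback to a profinite set $S$ is $G\times S\to S$, so it is $!$-able by (F6).

\begin{definition}
Put $\Omega\coloneqq\Delta_{X!}\one$. Its stalk is $\cat C_c(G,\Lambda)=\bigoplus_{Kg}\Lambda(Kg)$. For $V,W\in\D(X)$ we set
\[
B(V,W)\coloneqq\RHom(V\boxtimes W,\Omega),\qquad\DD V\coloneqq\pi_{2*}\iHom(\pi_1^*V,\Omega).
\]
Thus $\RHom(W,\DD V)=B(V,W)$.
\end{definition}

\begin{construction}
Put $\Omega_K\coloneqq\Delta_{U!}\one=\Delta_{U*}\one$. The pullback of $\Delta_X$ to $U\times U$ is $G/(K\times K)$, which contains $U=K/(K\times K)$ as a clopen substack. Extension by zero gives a map $\iota\colon\Omega_K\to(i\times i)^*\Omega$.

Let $V\in\D(U)$ be dualizable. The evaluation $V\otimes V^\vee\to\one$ is adjoint to a map $V\boxtimes V^\vee\to\Omega_K$. Composing with $\iota$ and using $(i\times i)_!(V\boxtimes V^\vee)=i_!V\boxtimes i_!V^\vee$, we obtain a pairing
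\[
u_V\colon i_!V\boxtimes i_!V^\vee\to\Omega.
\]
For $V=\one$ it corresponds to the characteristic function of $K$.
\end{construction}

The next lemma takes the place of the assumption $\cd_\Lambda K<\infty$. Let $p\colon U\times X\to X$ and $p'\colon U\times U\to U$ be the second projections, and put $j=\id\times i\colon U\times U\to U\times X$.

\begin{lemma}\label{lem:key}
Let $W\in\D(U)$ and $N=\Delta_{U*}W$. Then the map $i_!p'_*N\to p_*j_!N$ adjoint to $p'_*N\to p'_*j^*j_!N=i^*p_*j_!N$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $Z\in\{U,X\}$. For $M\in\D(U\times Z)$ write $M_0\in\D(U)$ for its restriction to $U\times*$. We claim that if $M_0$ lies in the essential image of $q_*$, then the base change map from the stalk of $\pr_{2*}M$ to $f_*M_0$ is an isomorphism.

Indeed, let $S\to Z$ be a map from a profinite set. It factors through $*$ by Lemma~\ref{lem:torsor}, so by proper base change $M|_{U\times S}$ lies in the essential image of $(q\times\id_S)_*$. This functor commutes with base change in $S$, and $\pr_2\circ(q\times\id_S)=\id_S$. Hence the formation of $\pr_{2*}(M|_{U\times S})$ commutes with pullback along every map $S'\to S$ of profinite sets. These objects therefore define an object of $\varprojlim_S\D(S)=\D(Z)$, and this object has the universal property of $\pr_{2*}M$. Taking $S=*$ proves the claim.

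By base change we have $N_0=q_*q^*W$ and $(j_!N)_0=\bigoplus_{G/K}N_0$. Since $q$ is proper, $q_*$ commutes with direct sums, so the claim applies to both $N$ and $j_!N$. The stalk of the map in the lemma is thus the canonical map
\[
\bigoplus_{G/K}f_*q_*q^*W\longrightarrow f_*\bigoplus_{G/K}q_*q^*W.
\]
It is an isomorphism, because $q_*$ commutes with direct sums and $f_*q_*=\id$.
\end{proof}

\begin{proposition}\label{prop:perfect}
For dualizable $V\in\D(U)$, the pairing $u_V$ induces an isomorphism $i_!V^\vee\isoto\DD(i_!V)$.
\end{proposition}
\begin{proof}
The map $\iota$ is adjoint to a map $j_!\Omega_K\to(i\times\id)^*\Omega$. On stalks this is the decomposition of $\cat C_c(G,\Lambda)$ according to the cosets $Kg$, so it is an isomorphism. Write $p_1$ for the first projection of $U\times X$ or $U\times U$. The adjunction between $(i\times\id)_!$ and $(i\times\id)^*$, the projection formulas for $j$ and $\Delta_U$, and Lemma~\ref{lem:key} give
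\begin{align*}
\DD(i_!V)=p_*\bigl(p_1^*V^\vee\otimes(i\times\id)^*\Omega\bigr)&\isofrom p_*j_!(p_1^*V^\vee\otimes\Omega_K)=p_*j_!\Delta_{U*}V^\vee\\
&\isofrom i_!p'_*\Delta_{U*}V^\vee=i_!V^\vee.
\end{align*}
Both arrows are defined by adjunction. The composite from right to left is therefore adjoint to
\[
V^\vee=p'_*(p_1^*V^\vee\otimes\Omega_K)\xrightarrow{\ \iota\ }p'_*\bigl(p_1^*V^\vee\otimes(i\times i)^*\Omega\bigr)=i^*\DD(i_!V),
\]
and this is the map defined by $u_V$.
\end{proof}

\subsection{Derived Hecke algebras}

Let $C_2$ act on $X\times X$ by exchanging the factors. The external product $\D(X)\otimes_\Lambda\D(X)\to\D(X\times X)$ is $\Lambda$-linear and $C_2$-equivariant.

\begin{lemma}\label{lem:sym}
The object $\Omega$ is canonically a homotopy fixed point in $\D(X\times X)$, so that $B$ is a symmetric bilinear functor. The pairing $u_\one$ is canonically a homotopy fixed point in $B(i_!\one,i_!\one)$, and exchanging the factors takes $u_V$ to $u_{V^\vee}$.
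\end{lemma}
\begin{proof}
By descent, $\D(X\times X)^{hC_2}=\D(*/(G\wr C_2))$, and likewise for $K$. The action of $G\times G$ on $G$ extends to $G\wr C_2$, with $C_2$ acting by inversion. The $!$-pushforward of $\one$ along $G/(G\wr C_2)\to*/(G\wr C_2)$ then descends $\Omega$. The subset $K\subseteq G$ is stable under $K\wr C_2$. So $\Omega_K$, the unit map $\one\to\Omega_K$ and $\iota$ all descend to $*/(K\wr C_2)$, which gives the statement on $u_\one$. The last claim follows from the equivariance of $\iota$ and the symmetry of the evaluation pairing.
\end{proof}

\begin{theorem}\label{thm:duality}
The functor $\DD$ preserves $\cat T(G,\Lambda)$, and the biduality map $W\to\DD\DD W$ is an isomorphism for all $W\in\cat T(G,\Lambda)$.
\end{theorem}
\begin{proof}
The biduality map comes from the symmetry of $B$. Since $\DD$ is exact, it suffices to treat $W=i_!V$ with $V$ dualizable. Put $W'=i_!V^\vee$. By Proposition~\ref{prop:perfect} and Lemma~\ref{lem:sym}, the pairing $u_V$ and its transpose induce isomorphisms $\alpha\colon W'\isoto\DD W$ and $\beta\colon W\isoto\DD W'$. In particular $\DD W\in\cat T(G,\Lambda)$. As $\beta$ is the composite of the biduality map with $\DD(\alpha)$, the biduality map is an isomorphism.
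\end{proof}

\begin{theorem}\label{thm:inv}
The $\Lambda$-algebra $\Hecke_K$ carries a canonical homotopy coherent anti-involution $\Inv$. Its underlying map is the effect of $\DD$ on the endomorphisms of $i_!\one\cong\DD(i_!\one)$.
\end{theorem}
\begin{proof}
We use the recognition criterion of \cite[\S3.1]{CDH}. Let $A$ be a $\Lambda$-algebra and $M$ a module with involution over $A$, i.e.\ a $C_2$-homotopy fixed point in $A\otimes_\Lambda A$-modules. Suppose that $u\colon\Sph\to M$ is $C_2$-equivariant and induces an isomorphism $A\isoto M$ for one of the two actions. Then $M$ comes from a homotopy fixed point structure on $A$ for the action $A\mapsto A^\op$. The resulting anti-involution corresponds to the involution of $M$ under $A\isoto M$.

We apply this to $A=(\Hecke_K)^\op$, $M=B(i_!\one,i_!\one)$ and $u=u_\one$. Lemma~\ref{lem:sym} provides the equivariant structures. By Proposition~\ref{prop:perfect} the map $\Hecke_K\to\RHom(i_!\one,\DD i_!\one)=M$ is an isomorphism. The anti-involution satisfies $u\circ(a\boxtimes\id)=u\circ(\id\boxtimes\Inv(a))$, which gives the last claim.
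\end{proof}

Suppose now that $\Lambda$ is a ring. Continuous cohomology of static representations commutes with direct sums, so Shapiro's lemma gives
\[
H^*(\Hecke_K)=H^*\bigl(K,\cat C_c(G/K,\Lambda)\bigr)=\bigoplus_{g\in K\backslash G/K}H^*(K\cap gKg^{-1},\Lambda).
\]
The anti-involution of \cite{OS,SS,KOS} is the map described in the next proposition; see also \cite[Remark~5.5.1]{HM}.

\begin{proposition}\label{prop:formula}
If $\Lambda$ is a ring, then $\Inv$ maps the summand of $g$ to the summand of $g^{-1}$, by conjugation with $g^{-1}$.
\end{proposition}
\begin{proof}
We have $H^*(M)=H^*(K\times K,\cat C_c(G,\Lambda))$. The isomorphism $\Hecke_K\isoto M$, $a\mapsto u\circ(a\boxtimes\id)$, is inflation along the first projection $K\times K\to K$, combined with $\cat C_c(G/K,\Lambda)\subseteq\cat C_c(G,\Lambda)$. The stabilizer of $g$ in $K\times K$ consists of the pairs $(k,g^{-1}kg)$ with $k\in K\cap gKg^{-1}$. So this isomorphism respects the Shapiro decompositions of the two sides. The involution of $M$ is induced by inversion on $G$ and the exchange of the two copies of $K$. It sends $g$ to $g^{-1}$ and $(k,g^{-1}kg)$ to $(g^{-1}kg,k)$, as claimed.
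\end{proof}

\section{The renormalized formalism}\label{sec:ren}

In this section $\Lambda$ is a ring. We construct $\Dr(-,\Lambda)$ on $\cat P$, extend it to all condensed anima, and finally study it on classifying stacks.

\subsection{Construction on profinite stacks}

On left-bounded objects, every map in $\cat P$ already behaves like a proper map:

\begin{lemma}\label{lem:bc}
Let $f\colon Y\to Z$ be a map in $\cat P$. On $\D(Y,\Lambda)^{\ge0}$ the functor $f_*$ commutes with filtered colimits and with base change along all maps in $\cat P$.
\end{lemma}
\begin{proof}
Write $Y=S/L$ and let $a_\bullet\colon S_\bullet\to Y$ be the \v Cech nerve of $S\to Y$. By descent, $f_*M=\Tot\bigl((fa_\bullet)_*a_\bullet^*M\bigr)$, and the same formula holds after any base change. The maps $fa_n$ are profinite. By Lemma~\ref{lem:P}, the functors $(fa_n)_*a_n^*$ are t-exact and commute with colimits and base change.

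For a cosimplicial object in $\D(Z,\Lambda)^{\ge0}$, the map from $\Tot$ to the finite limit $\Tot_m$ has its fiber in degrees $>m$. Pullbacks and filtered colimits are t-exact and commute with $\Tot_m$. Since an object lying in degrees $>m$ for all $m$ vanishes, they commute with such totalizations.
\end{proof}

For $Y\in\cat P$ let $\cat C(Y)\subset\D(Y,\ZZ)$ be the full subcategory of dualizable objects.

\begin{lemma}\label{lem:C}
Let $Y\in\cat P$.
\begin{enumerate}[(i)]
\item The objects of $\cat C(Y)$ are bounded, and $\cat C(Y)$ is stable under truncation.
\item For $V\in\cat C(Y)$, the functor $\RHom(V,-)$ commutes with filtered colimits in $\D(Y,\ZZ)^{\ge0}$.
\item Every non-zero static $M\in\D(Y,\ZZ)$ receives a non-zero map from a static object of $\cat C(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Y=S/L$. By descent, an object is dualizable if and only if its pullback to $S$ is a perfect $\ZZ(S)$-module. Such a module is obtained by flat base change from a perfect module over $\ZZ(S')$, for a finite quotient $S'$ of $S$. As $\ZZ(S')$ is regular, (i) follows. It also follows that $V^\vee\otimes-$ has bounded amplitude, so Lemma~\ref{lem:bc} gives (ii).

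For (iii) consider the profinite map $\pi\colon Y\to*/L$. By Lemma~\ref{lem:P}, $\pi_*M$ is a non-zero static smooth representation. It receives a non-zero map from $\ZZ[L/L']$ for some open subgroup $L'$, and so $M$ receives one from $\pi^*\ZZ[L/L']$.
\end{proof}

\begin{definition}
For $Y\in\cat P$ we put
\[
\Dr(Y,\ZZ)\coloneqq\Ind\cat C(Y),\qquad\Dr(Y,\Lambda)\coloneqq\Mod_\Lambda\bigl(\Dr(Y,\ZZ)\bigr).
\]
These are presentable symmetric monoidal categories, functorial under pullback. The inclusion of $\cat C(Y)$ extends to a natural colimit-preserving symmetric monoidal functor
\[
\Psi\colon\Dr(Y,\Lambda)\to\Mod_\Lambda(\D(Y,\ZZ))=\D(Y,\Lambda),
\]
where the last identification is \cite[Proposition~3.5.22]{HM}.
\end{definition}

The bounded t-structure on $\cat C(Y)$ induces a t-structure on $\Ind\cat C(Y)$ with halves $\Ind(\cat C(Y)^{\le0})$ and $\Ind(\cat C(Y)^{\ge0})$ \cite[Lemma~C.2.4.3]{SAG}. As $\Lambda$ is connective, $\Dr(Y,\Lambda)$ inherits a t-structure for which the forgetful functor is t-exact. Filtered colimits, pullbacks and $\Psi$ are t-exact. The objects $\Lambda\otimes V$ with $V\in\cat C(Y)$ are compact generators of $\Dr(Y,\Lambda)$. They are dualizable, and they are bounded because $\Lambda$ has Tor-dimension at most $1$ over $\ZZ$.

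\begin{lemma}\label{lem:plus}
For $Y\in\cat P$ the functor $\Psi$ induces an equivalence $\Dr(Y,\Lambda)^+\isoto\D(Y,\Lambda)^+$.
\end{lemma}
\begin{proof}
Let $\Xi$ be the right adjoint of $\Psi$, which is left t-exact. We show that the unit and counit are isomorphisms on left-bounded objects. Both functors commute with forgetting the $\Lambda$-action, so we may assume $\Lambda=\ZZ$.

Let $N=\varinjlim_aN_a$ be a filtered colimit with $N_a\in\cat C(Y)^{\ge0}$. For $V\in\cat C(Y)$, Lemma~\ref{lem:C}(ii) gives
\[
\RHom(V,N)=\varinjlim_a\RHom(V,N_a)=\RHom(V,\Psi N).
\]
Hence $N\isoto\Xi\Psi N$ for all left-bounded $N$. Now let $M\in\D(Y,\ZZ)^+$. The fiber $F$ of $\Psi\Xi M\to M$ is left-bounded, and $\Xi F=0$ by what we have just shown. If $F\ne0$, then Lemma~\ref{lem:C}(iii), applied to its lowest non-zero cohomology, gives a non-zero map from an object of $\cat C(Y)$ to $F$. This contradicts $\Xi F=0$.
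\end{proof}

\begin{proposition}\label{prop:6ffP}
The functor $\Dr(-,\Lambda)$ extends to a presentable 6-functor formalism on $\cat P$ in which every map is $!$-able and proper. Finite \'etale maps are \'etale for this formalism.
\end{proposition}
\begin{proof}
Let $f$ be a map in $\cat P$. As $f^*$ preserves compact objects, its right adjoint $f_*$ preserves colimits. The projection formula for $f_*$ is formal for dualizable objects on the target, and it follows in general by taking colimits. Since $f_*$ is left t-exact, Lemma~\ref{lem:plus} identifies it on left-bounded objects with the pushforward for $\D(-,\Lambda)$, compatibly with the base change maps. By Lemma~\ref{lem:bc} these maps are isomorphisms on the compact generators, hence on all objects.

We now apply \cite[Proposition~3.3.3]{HM} in the form of \cite[Theorem~3.3]{DK}. It says that if all pushforwards satisfy base change and the projection formula, and all maps are truncated, then there is a unique extension to a formalism in which all maps are proper. Truncatedness holds because the objects of $\cat P$ are $1$-truncated.

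Let $\pi\colon Y'\to Y$ be finite \'etale. The diagonal of $\pi$ is a clopen immersion, so by base change every $M$ is a direct summand of $\pi^*\pi_*M$. Hence $\pi_*$ is conservative. For $\Lambda=\ZZ$, the object $\pi_*\one$ is computed as in $\D(-,\ZZ)$ and lies in $\cat C(Y)$, because its pullback to a profinite set is locally free of finite rank. By extension of scalars $\pi_*\one$ is dualizable for every $\Lambda$. Now (F5) shows that all finite \'etale maps are suave. Their diagonals are finite \'etale monomorphisms, so they are \'etale.
\end{proof}

\subsection{Extension to condensed anima}

We give $\cat P$ the topology generated by finite disjoint unions. It is subcanonical, and $\Dr(-,\Lambda)$ is a sheaf because it sends finite disjoint unions to products. By (F6) our formalism extends to $\Shv(\cat P)$. Consider the functor
\[
h\colon\Cond\to\Shv(\cat P),\qquad X\mapsto\Hom(-,X)|_{\cat P}.
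\]
It preserves limits and extends the Yoneda embedding of $\cat P$. It also preserves disjoint unions, because a map from $Y\in\cat P$ to a disjoint union decomposes $Y$ into finitely many clopen substacks.

\begin{definition}
We define the 6-functor formalism $\Dr(-,\Lambda)$ on $\Cond$ by restriction along $h$. Thus a map $f$ is $!$-able if $h(f)$ is, and
\[
\Dr(X,\Lambda)=\varprojlim_{Y\in(\cat P_{/X})^\op}\Dr(Y,\Lambda).
\]
\end{definition}

\begin{proposition}\label{prop:Psi}
For every condensed anima $X$, the category $\Dr(X,\Lambda)$ has a t-structure and a natural t-exact symmetric monoidal functor $\Psi$ to $\D(X,\Lambda)$, which is an equivalence on left-bounded objects. If $X$ is a condensed set, then $\Psi$ is an equivalence.
\end{proposition}
\begin{proof}
We have $X=\varinjlim_{Y\in\cat P_{/X}}Y$, already as presheaves on profinite sets, because restriction of presheaves from $\cat P$ preserves colimits. So $\D(X,\Lambda)=\varprojlim_Y\D(Y,\Lambda)$, and we define $\Psi$ as a limit. All transition functors are t-exact. Hence $\Dr(X,\Lambda)$ has a t-structure whose two halves are the limits of the corresponding halves, and Lemma~\ref{lem:plus} gives $\Dr(X,\Lambda)^{\ge0}=\D(X,\Lambda)^{\ge0}$.

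For a profinite set $S$ the functor $\Psi$ is an equivalence, since $\Mod_{\ZZ(S)}$ is the $\Ind$-completion of the perfect modules. If $X$ is a condensed set, every map $S/L\to X$ factors uniquely through the orbit space, which is a profinite set. So the inclusion of the profinite sets over $X$ into $\cat P_{/X}$ has a left adjoint and is cofinal. The last claim follows.
\end{proof}

\begin{proposition}\label{prop:shriek}
Let $X=T/G$, where a locally profinite group $G$ acts on a locally profinite set $T$.
\begin{enumerate}[(i)]
\item Every chart $j\colon T_0/K\to X$ is \'etale for $\Dr(-,\Lambda)$, and $j_!$ is t-exact. The functors $j^*$ are jointly conservative.
\item The map $X\to*$ is $!$-able. Hence every map between two such stacks is $!$-able.
\item The objects $j_!V$, for charts $j$ and compact $V$, are compact generators of $\Dr(X,\Lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
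We work in $\Shv(\cat P)$. Let $X'\to X$ be a disjoint union of charts. By Lemma~\ref{lem:charts}(ii) and the properties of $h$, the pullback of $hX'\to hX$ to $Y\in\cat P$ has the form $\bigsqcup_aY_a\to Y$ with all $Y_a\to Y$ finite \'etale. It is $!$-able by (F6). The inclusions of the $Y_a$ are base changes of the finite \'etale map $*\to*\sqcup*$, so $\bigsqcup_aY_a\to Y$ is \'etale by (F1) and Proposition~\ref{prop:6ffP}. By locality on the target, $hX'\to hX$ is $!$-able and \'etale.

In particular each chart $j$ is \'etale. After pullback to $Y$, the functor $j_!$ becomes a direct sum of functors $\pi_!$ with $\pi$ finite \'etale. Each $\pi_!$ is both left and right adjoint to the t-exact functor $\pi^*$, so $j_!$ is t-exact.

Now let $X'$ be the disjoint union of all charts. Then $hX'\to hX$ is surjective in $\Shv(\cat P)$ by Lemma~\ref{lem:charts}(i), which completes the proof of (i). By (F6) this map is a universal $!$-cover and $hX'\to*$ is $!$-able. Hence $hX\to*$ is $!$-able, and the rest of (ii) follows from (F1). Part (iii) follows from (i), since $j_!$ is left adjoint to the colimit-preserving functor $j^*$.
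\end{proof}

\subsection{Smooth representations}

Let $G$ be a locally profinite group. By Proposition~\ref{prop:Psi}, $\Dr(*/G,\Lambda)^+$ is the left-bounded derived category of smooth representations. For a chart $j\colon*/K\to*/G$, the functor $j_!$ is t-exact and left adjoint to restriction, so on left-bounded objects it is $\cInd_K^G$. We write $P_K\coloneqq j_!\one$.

The following lemma is a special case of results on permutation modules due to Rouquier, Mathew and Balmer--Gallauer, see \cite{BG} and the references there.

\begin{lemma}\label{lem:perm}
Let $F$ be a finite group, and choose a Sylow $p$-subgroup $F_p$ for every prime $p$. The thick subcategory generated by the $\ZZ[F/F_p]$ contains every finitely generated $\ZZ[F]$-module.
\end{lemma}
\begin{proof}
A finite $\FF_p[F]$-module $V$ is a retract of $\Ind_{F_p}^FV$, which is an iterated extension of copies of $\FF_p[F/F_p]$. So the subcategory contains all finite modules. It also contains $\ZZ[F]$, as $F_p=1$ for almost all $p$. By Maschke's theorem, every lattice is a direct summand of a submodule of finite index in some $\ZZ[F]^n$.
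\end{proof}

\begin{theorem}\label{thm:reps}
Let $X=*/G$.
\begin{enumerate}[(i)]
\item The $P_K$, for $K\subseteq G$ compact open, are compact generators of $\Dr(X,\Lambda)$. The $P_K\boxtimes P_{K'}$ generate $\Dr(X\times X,\Lambda)$.
\item An object of $\Dr(X,\Lambda)$ is prim if and only if it is compact.
\item An object $V$ is suave if and only if $\Gamma(*/K,V)$ is perfect for all compact open $K$.
\item The functor $\Psi$ identifies the prim objects with the thick subcategory of $\cat T(G,\Lambda)$ generated by the $\cInd_K^G\one$, and it takes $\PD$ to $\DD$.
\end{enumerate}
\end{theorem}
\begin{proof}
For profinite $K$, the static objects of $\cat C(*/K)$ are the smooth representations that are finitely generated over $\ZZ$. Each is inflated from a finite quotient. By Lemma~\ref{lem:perm}, $\cat C(*/K)$ is therefore generated by the $\ZZ[K/L]$ with $L$ open. Sylow subgroups of a product are products, so $\cat C(*/(K\times K'))$ is generated by the $\ZZ[K/L]\boxtimes\ZZ[K'/L']$. Every compact open subgroup of $G\times G$ lies in a product $K\times K'$ of compact open subgroups. Now (i) follows from Proposition~\ref{prop:shriek}(iii).

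The unit on $*/K$ is prim because $*/K\to*$ is proper. By (F3) each $P_K$ is prim, hence so is every compact object, and conversely prim objects are compact. This proves (ii). Part (iii) follows from (i) and (F4), as $\RHom(P_K,V)=\Gamma(*/K,V)$.

By (i), compact objects are bounded, so Proposition~\ref{prop:Psi} gives the first half of (iv). For the second half we first identify $\Delta_!\one\in\Dr(X\times X,\Lambda)$. The pullback of $\Delta$ to $*/(K\times K')$ is the disjoint union of the profinite maps $\delta_g\colon(KgK')/(K\times K')\to*/(K\times K')$. So the pullback of $\Delta_!\one$ is $\bigoplus_g\delta_{g*}\one$. This object is static, because $\delta_{g*}\one$ is computed as in $\D(-,\Lambda)$. By Lemma~\ref{lem:charts}(i) it follows that $\Delta_!\one$ is static. By base change its stalk is $\cat C_c(G,\Lambda)$, on which $G\times G$ acts through its action on the fiber $G$ of $\Delta$. Hence $\Psi(\Delta_!\one)\cong\Omega$.

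For compact $V$ and $W$, the object $V\boxtimes W$ is bounded. From (F3) we obtain natural isomorphisms
\[
\RHom(W,\PD V)=\RHom(V\boxtimes W,\Delta_!\one)=B(\Psi V,\Psi W)=\RHom(\Psi W,\DD\Psi V).
\]
By Proposition~\ref{prop:perfect}, $\DD\Psi V$ lies in the thick subcategory generated by the $\cInd_K^G\one$. The Yoneda lemma now gives $\Psi(\PD V)\cong\DD\Psi V$.
\end{proof}

\begin{remark}
If all compact open subgroups of $G$ have finite $\Lambda$-cohomological dimension, then the $\cInd_K^G\one$ are compact generators of $\D(*/G,\Lambda)$ by the proof of \cite[Proposition~5.3.14]{HM}. In that case $\Psi$ is an equivalence on $*/G$. If $\Lambda$ is a field, the argument of Lemma~\ref{lem:perm} shows that $\cInd_K^GV$ is prim for every finite-dimensional smooth representation $V$ of $K$, whatever $G$ is.
\end{remark}

\begin{example}\label{ex:GLn}
Let $F$ be any non-archimedean local field of residue characteristic $p$, let $G=\GL_n(F)$, and let $\Lambda$ be a field of characteristic $p$. Let $I$ be the pro-$p$ Iwahori subgroup. A compact open subgroup $K$ has an open Sylow pro-$p$ subgroup $K_p$, which after conjugation lies in $I$. Then $P_K$ is a retract of $P_{K_p}$, which is an iterated extension of copies of $P_I$. So $P_I$ is a compact generator, and $\Dr(*/G,\Lambda)$ is the category of right $\Hecke_I$-modules. By \cite{Pos} this is Positselski's $I$-semiderived category of smooth representations.
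\end{example}

\section{Obstructions}\label{sec:obs}

We show that under mild assumptions, the mere existence of $!$-functors on $*/K$ forces an open subgroup of $K$ to have a proper classifying stack. Theorems~\ref{intro:iff} and~\ref{intro:forced} follow from this.

\subsection{A criterion for properness}

For an open subgroup $L$ of a profinite group $K$ we write $i_L\colon*/L\to*/K$. As before, $q\colon*\to*/K$ is the base point.

\begin{definition}\label{def:cont}
Let $\D'$ be a presentable stable 6-functor formalism on $\cat P$, with any class of $!$-able maps. We call $\D'$ \emph{continuous} if the following conditions hold:
\begin{enumerate}[(a)]
\item Profinite maps are $!$-able and proper, and the unit of $\D'(*)$ is compact.
\item For every profinite group $K$, the map $\varinjlim_Li_{L*}\one\to q_*\one$ is an isomorphism, where $L$ runs through the open subgroups.
\item An endomorphism of $\one\in\D'(*/K)$ is invertible if its pullback along $q$ is.
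\end{enumerate}
A formalism on $\Cond$ is continuous if its restriction to $\cat P$ is.
\end{definition}

\begin{example}\label{ex:cont}
For every $\Einfty$-ring $\Lambda$ the formalism $\D(-,\Lambda)$ is continuous. Here (a) follows from Lemma~\ref{lem:P}, and (b) and (c) can be checked on stalks, where (b) reads $\varinjlim_L\Lambda(K/L)=\Lambda(K)$. The three conditions are unaffected by extending the formalism to more $!$-able maps. If $\Lambda$ is a ring, then $\Dr(-,\Lambda)$ is continuous as well, since (b) and (c) involve only static objects.
\end{example}

\begin{proposition}\label{prop:forced}
Let $\D'$ be continuous, and let $K$ be a profinite group such that $f\colon*/K\to*$ is $!$-able. Then there is an open subgroup $L\subseteq K$ such that $*/L\to*$ is proper. In particular the unit of $\D'(*/L)$ is compact.
\end{proposition}
\begin{proof}
By (a) and (b) we have $\one\cong f_!q_*\one=\varinjlim_Lf_!i_{L*}\one$. Since $\one$ is compact, this isomorphism factors through $f_!i_{L*}\one$ for some $L$. Using $f_!i_{L*}\cong(fi_L)_!$, we may replace $K$ by $L$. We then have a map $\eta\colon\one\to f_!\one$ such that the composite
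\begin{equation}\label{eq:eta}
\one\xrightarrow{\ \eta\ }f_!\one\longrightarrow f_!q_*\one
\end{equation}
is an isomorphism, where the second map comes from the unit $\one\to q_*\one$.

Put $Y=*/K$. In the category of kernels of $\D'$ \cite[\S4.1]{HM}, let $a\colon Y\to*$ and $b\colon*\to Y$ be the morphisms given by $\one\in\D'(Y)$. Then $ab=f_!\one$ and $ba=\one_{Y\times Y}$. As the diagonal of $Y$ is proper, $\id_Y=\Delta_!\one\cong\Delta_*\one$. So we have $2$-morphisms $\eta\colon\id_*\to ab$ and $\varepsilon\colon ba\to\id_Y$, where $\varepsilon$ is the unit $\one\to\Delta_*\one$.

The two composites $b\to bab\to b$ and $a\to aba\to a$ are the endomorphisms
\[
\one\xrightarrow{f^*\eta}f^*f_!\one=\pi_{k!}\one\xrightarrow{\pi_{k!}\varepsilon}\pi_{k!}\Delta_!\one=\one\qquad(k=1,2)
\]
of the unit of $\D'(Y)$. By proper base change, the restriction of $\varepsilon$ to $*\times Y$ or to $Y\times*$ is the unit $\one\to q_*\one$. Hence the pullback of either endomorphism along $q$ is isomorphic to \eqref{eq:eta}. By (c) both are invertible.

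By \cite[Lemma~D.2.4]{HM}, invertibility of these two composites implies that $b$ is left adjoint to $a$. This means that $f$ is prim. As $f$ is truncated and has proper diagonal, it is proper. In particular $f_*\cong f_!$ preserves colimits, so $\one\in\D'(Y)$ is compact.
\end{proof}

\subsection{Consequences}\label{sec:obs.proofs}

\begin{proof}[Proof of Theorem~\ref{intro:iff}]
If $G$ has locally finite $\Lambda$-cohomological dimension, then $*/G\to*$ is $!$-able by \cite[Corollary~5.3.3]{HM}. Conversely, suppose that $*/G\to*$ is $!$-able in some presentable extension of $\D(-,\Lambda)$. Then so is $*/K\to*/G\to*$ for compact open $K$. By Example~\ref{ex:cont} and Proposition~\ref{prop:forced}, the unit of $\D(*/L,\Lambda)$ is compact for some open $L\subseteq K$.

Suppose that $\cd_\Lambda L=\infty$. Choose integers $d_1<d_2<\cdots$ and static representations $V_n$ with $H^{d_n}(L,V_n)\ne0$. In $\D(*/L,\Lambda)$ direct sums are t-exact and the t-structure is left-complete, so $\bigoplus_nV_n[d_n]=\prod_nV_n[d_n]$. Taking maps from the compact object $\one$ shows that
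\[
\bigoplus_nH^{d_n}(L,V_n)\longrightarrow\prod_nH^{d_n}(L,V_n)
\]
is bijective. This is absurd, so $\cd_\Lambda L<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:forced}]
Let $K$ be a profinite group. By Proposition~\ref{prop:forced}, the group $K^{\mathbb N}$ has an open subgroup $L$ such that $*/L\to*$ is proper. This subgroup contains all but finitely many of the factors $K$. For such a factor, the map $*/K\to*/L$ is profinite and hence proper. So $*/K\to*$ is proper, and the unit of $\D'(*/K)$ is compact.

By base change and the projection formula, properness gives
\[
\Gamma(*/C_p,\one)\otimes\Gamma(*/C_p,\one)\cong\Gamma(*/C_p^2,\one).
\]
Suppose that $\D'(*)=\mathsf{Sp}$ and that $\Gamma(*/F,\one)\cong\Sph^{hF}$ for $F=C_p$ and $F=C_p^2$. By the Segal conjecture, proved by Carlsson \cite{Car}, the spectrum $\Sph^{hF}$ is connective for every finite $p$-group $F$, and $\pi_0\Sph^{hF}\cong\ZZ\oplus\ZZ_p^{\,c-1}$, where $c$ is the number of conjugacy classes of subgroups of $F$. We have $c=2$ for $C_p$ and $c=p+3$ for $C_p^2$. Applying $\pi_0(-)\otimes\FF_p$ to the displayed isomorphism gives $4=p+3$, a contradiction.
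\end{proof}

\begin{remark}
A single group already forces the renormalization. Every open subgroup of $\GL_2(\FF_p[[t]])$ contains a copy of $C_p$. So if the classifying stack of this group is $!$-able in a continuous formalism $\D'$, the argument above shows that the unit of $\D'(*/C_p)$ is compact. The unit of $\D(*/C_p,\FF_p)$ is not compact. Hence no continuous formalism can both cover this group and keep the usual derived category of mod $p$ representations of $C_p$.
\end{remark}

\end{document}
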